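\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\oE}{\overline{E}}
\newcommand{\oV}{\overline{V}}
\newcommand{\ov}{\overline{v}}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{The effective potential of a positive definite matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
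By a theorem of Filoche, Mayboroda and Tao, the eigenvectors of a real symmetric non-singular $M$-matrix $A$ decay exponentially away from the wells of $1/u$, where $u=A^{-1}1$ is the landscape function. We remove the hypothesis on the signs of the entries and find the sharp rate of decay. \emph{Every} positive definite Hermitian matrix has a landscape function, namely the diagonal matrix of least trace that dominates $A^{-1}$, and for $M$-matrices it equals $A^{-1}1$. Eigenvectors decay like $1/\cosh\rho$, where $\rho$ is an explicit Agmon distance to the wells. This rate is attained, already by $M$-matrices, for every even connectivity and every barrier height. A second distance involves only an operator norm and does not depend on the connectivity. We also show that wells occur only near low-lying local eigenvectors, and that separating the wells changes the eigenvalues by an exponentially small relative error.
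\end{abstract}

\maketitle

\section{Introduction: history and motivation}

A quantum particle of energy $E$ is unlikely to be found deep inside a region where the potential exceeds $E$. Agmon's theory \cite{Ag} makes this quantitative: an eigenfunction of $-\Delta+V$ is exponentially small in the distance to $\{V\le E\}$, measured in the metric $(V-E)_+\,dx^2$. For a disordered potential this distance may carry no information. Filoche and Mayboroda \cite{FM} found that localization is much better predicted by the \emph{landscape function} $u$, which solves $(-\Delta+V)u=1$, and with Arnold, David and Jerison \cite{ADFJM} they proved Agmon estimates with $1/u$ in the place of $V$. The tight-binding model was treated by Wang and Zhang \cite{WZ}, and a many-body model in \cite{BLG}.

Filoche, Mayboroda and Tao \cite{FMT} then showed that no differential operator is needed. Recall that a \emph{$Z$-matrix} is a real matrix whose off-diagonal entries are non-positive, and that a symmetric non-singular \emph{$M$-matrix} is a positive definite $Z$-matrix. Let $A=(a_{ij})$ be such an $M$-matrix, with at most $W_c\ge2$ non-zero off-diagonal entries in each row, and let $\vp$ be a unit eigenvector with eigenvalue $E$. Put $u=A^{-1}1$, $v_i=(1/u_i-E)_+$ and $K=\{i:v_i=0\}$. Then \cite[Theorem 2.5]{FMT} states that
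\begin{equation}\label{fmt}
\sum_k \vp_k^2\,e^{2\rho_0(k,K)/\sqrt{W_c}}\,v_k\le W_c\max_{i,j}|a_{ij}|,
\end{equation}
where $\rho_0$ is the path metric that gives each edge of the graph of $A$ the length $\ln(1+(v_iv_j)^{1/4}|a_{ij}|^{-1/2})$. Their Theorem 2.7 extends this to $Z$-matrices and local eigenvectors, and permits any exponent up to $\sqrt{2/W_c}$ in place of $1/\sqrt{W_c}$.

The introduction of \cite{FMT} asks whether a \emph{general} matrix has a function that plays the part of the potential, and \eqref{fmt} is an answer under a sign condition. The later Agmon estimates on graphs of Keller and Pogorzelski \cite{KP}, Steinerberger \cite{St} and Huang \cite{Hu} keep this condition. For matrices with arbitrary signs there are three natural candidates for a landscape: the vector $A^{-1}1$; the absolute row sums $\sum_j|(A^{-1})_{ij}|$, as in \cite{FM}; and, following Lemut et al.\ \cite{L}, the landscape of the \emph{comparison matrix}, which has diagonal entries $|a_{ii}|$ and off-diagonal entries $-|a_{ij}|$. All three can fail on the same matrix.

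\begin{example}[A Hadamard matrix]\label{had}
Let $J$ be the $4\times4$ matrix of ones, $N=4^n$ with $n\ge2$, and $\Sigma=(\frac12J-I)^{\otimes n}$. Then $\Sigma^2=I$, $\Sigma1=1$, and the entries of $\Sigma$ are $\pm N^{-1/2}$. The matrix $A=2I+\Sigma$ has spectrum $\{1,3\}$ and inverse $(2I-\Sigma)/3$. The first candidate gives the constant potential $3$. This has no wells at the eigenvalue $1$, so \eqref{fmt} is false for it. The second gives a potential of size at most $3/\sqrt N$, far below the spectrum. The third is not positive, since the row sums of the comparison matrix are equal and negative. The landscape constructed below gives the constant potential $1$.
\end{example}

Other landscapes have been designed for continuous magnetic Schr\"odinger operators \cite{Po}, and for excited states and non-Hermitian systems \cite{HB,GI,DS}. We are not aware of one that extends $A^{-1}1$, together with \eqref{fmt}, to all positive definite matrices.

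This paper provides such an extension. It starts from the observation that for an $M$-matrix the vector $A^{-1}1$ solves a convex minimization problem whose statement does not involve signs. We also address the dependence of the rate on $W_c$, which the simulations of \cite[Section 3]{FMT} suggested is not optimal for random coefficients. We determine the best edge length for a given even connectivity. We then replace the Schur test by another deterministic argument, in which the connectivity does not appear. As in \cite{FMT}, the conclusion is decay away from the union of the wells; we do not exclude resonances between different wells.

\section{Main results}

Throughout, $A=(a_{ij})$ is a complex Hermitian matrix indexed by $[N]=\{1,\dots,N\}$. We identify a real vector with the corresponding diagonal matrix, apply functions to vectors entrywise, and order Hermitian matrices as quadratic forms. We write $i\sim j$, and call $\{i,j\}$ an edge, if $i\ne j$ and $a_{ij}\ne0$. The \emph{connectivity} is at most $W_c$ if no index has more than $W_c$ neighbors. The letter $\sigma$ denotes any positive number such that
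\begin{equation}\label{sigma}
\|A-\Lambda\|\le\sigma\quad\text{for some real diagonal matrix }\Lambda,
\end{equation}
in the operator norm on $\ell^2([N])$. One may take $\sigma=W_c\max_{i,j}|a_{ij}|$ if $A\neq0$, and $\sigma=\|A\|/2$ if $A$ is positive definite. For $M\subset[N]$, let $I_M$ be the coordinate projection, $x|_M=I_Mx$, and $A|_M$ the principal submatrix acting on $\ell^2(M)$.

\begin{definition}[Landscape]\label{land}
An \emph{effective potential} for $A$ is a real vector $\oV=(\ov_i)$ with $A\ge\oV$. If $A$ is positive definite and $1\le p<\infty$, the \emph{$p$-landscape} of $A$ is the vector $u$ with positive entries that
\[
\text{minimizes }\ \sum_i u_i^p\ \text{ subject to }\ A\ge 1/u\quad(\text{equivalently, }u\ge A^{-1}).
\]
The $1$-landscape is called the \emph{landscape function} of $A$.
\end{definition}

If $A$ is a symmetric $Z$-matrix and $h$ has positive entries, expanding the square gives the familiar ground state identity
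\begin{equation}\label{gs}
\langle Ax,x\rangle=\sum_i\frac{(Ah)_i}{h_i}|x_i|^2+\sum_{\{i,j\}:\,i\sim j}|a_{ij}|h_ih_j\Big|\frac{x_i}{h_i}-\frac{x_j}{h_j}\Big|^2 .
\end{equation}
Hence the potentials $(Ah)/h$ used in \cite{FMT} are effective potentials in our sense.

\begin{theorem}[The landscape function]\label{tland}
Let $A$ be positive definite, with least eigenvalue $\lambda_1$. Its $p$-landscape $u$ exists and is unique, and it has the following properties.
\begin{itemize}
\item[(i)] If $p=1$, then $(A^{-1})_{ii}\le u_i\le\sum_j|(A^{-1})_{ij}|$ for every $i$.
\item[(ii)] If $p=1$ and the entries of $A^{-1}$ are non-negative, in particular if $A$ is an $M$-matrix, then $u=A^{-1}1$.
\item[(iii)] Conjugating $A$ by a diagonal unitary matrix does not change $u$. If $A$ is invariant, up to such conjugations, under a transitive group of permutations, then $1/u_i=\lambda_1$ for every $i$.
\end{itemize}
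\end{theorem}

When the comparison matrix is positive definite, Ostrowski's inequality (see \cite{L}) bounds $|(A^{-1})_{ij}|$ by the corresponding entry of its inverse. So by (i) our potential $1/u$ is everywhere at least as high as those given by the second and third candidates of the introduction.

\begin{definition}[Distance]\label{dist}
Let $\oV$ be an effective potential for $A$ and let $\oE\in\RR$. Put
\[
v_i=(\ov_i-\oE)_+,\qquad K=\{i:\ov_i\le\oE\}.
\]
Fix weights $\theta_{ij}\ge0$ with $\sum_{j:\,j\sim i}\theta_{ij}\le1$ for each $i$. Unless otherwise stated, $\theta_{ij}=1/W_c$. Define the lengths $\ell_{ij}\geq0$ of all edges by one of the following rules:
\begin{align}
\cosh\ell_{ij}&=1+\frac{\sqrt{\theta_{ij}\theta_{ji}v_iv_j}}{|a_{ij}|},\tag{a}\\
\cosh\ell_{ij}&=1+\frac{\min(v_i,v_j)}{5\sigma},\tag{b}\\
\cosh^2\ell_{ij}&=(1+\xi_{ij})(1+\xi_{ji}),\qquad \xi_{ij}=\frac{\theta_{ij}v_ih_i}{|a_{ij}|h_j}.\tag{c}
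\end{align}
Rule (c) is allowed only when $A$ is a $Z$-matrix and $\oV=(Ah)/h$ as in \eqref{gs}. The distance $\rho(i,j)$ is the least total length of a path from $i$ to $j$, and $\rho(i,M)=\inf_{j\in M}\rho(i,j)$. We use the conventions $\inf\emptyset=\infty$ and $0\cdot\infty=0$.
\end{definition}

Rule (c), when it is allowed, gives lengths at least as large as rule (a), because $(1+\xi)(1+\xi')\ge(1+\sqrt{\xi\xi'})^2$. Here is the simplest form of our main result.

\begin{theorem}[Localization for positive definite matrices]\label{tsimple}
Let $A$ be any positive definite Hermitian matrix, let $u$ be its landscape function or any of its $p$-landscapes, and let $\vp$ be a unit eigenvector with eigenvalue $E$. Define $K$ and $\rho$ from $\oV=1/u$ and $\oE=E$ by rule {\rm(a)} or rule {\rm(b)}. Then for all $R\ge0$ and $0<\beta<1$,
\begin{align}
\sum_{k:\,\rho(k,K)\ge R}|\vp_k|^2\Big(\frac1{u_k}-E\Big)_+&\le\frac{\min(E,\sigma/2)}{\cosh^2R},\label{s1}\\
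\sum_k|\vp_k|^2e^{2\beta\rho(k,K)}\Big(\frac1{u_k}-E\Big)_+&\le\frac{\min(E,\sigma/2)}{1-\beta^2}.\label{s2}
\end{align}
\end{theorem}

As in \cite{FMT}, a \emph{local eigenvector} of $A$ on $M$ is an eigenvector of $A|_M$, extended by zero. The general form of the result is the following.

\begin{theorem}[Localization for Hermitian matrices]\label{tmain}
Let $A$ be Hermitian, and let $\oV,\oE,v,K,\rho$ be as in Definition \ref{dist}. Let $D\subset[N]$, and let $\vp$ be a local eigenvector on $D^c$ with eigenvalue $E\le\oE$. Put
\[
\rho_k=\rho(k,K\setminus D),\qquad Q=\sum_k(E-\ov_k)_+|\vp_k|^2 .
\]
Then for all $R\ge0$ and $0<\beta\le1$,
\begin{align}
\sum_{k\notin K:\,\rho_k\ge R}(\ov_k-E)|\vp_k|^2&\le\frac{Q}{\cosh^2R},\label{m1}\\
\sum_{k\notin K}\big(\oE-E+(1-\beta^2)v_k\big)e^{2\beta\rho_k}|\vp_k|^2&\le Q.\label{m2}
\end{align}
Under rules {\rm(a)} and {\rm(b)}, both bounds also hold with $Q$ replaced by
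\[
Q'=\tfrac12\|I_{K^c}AI_{K\setminus D}\|\,\|\vp\|^2 .
\]
\end{theorem}

Theorem \ref{tsimple} is the case $D=\emptyset$, $\oV=1/u$, $\oE=E$, in which $Q\le E$ and $Q'\le\sigma/2$.

To compare with \cite{FMT}, write $\tau^2=\sqrt{v_iv_j}/|a_{ij}|$. For $W_c\ge2$, rule (a) gives
\begin{equation}\label{compare}
\ell_{ij}=\arccosh\Big(1+\frac{\tau^2}{W_c}\Big)\ge\ln\Big(1+\sqrt{\tfrac2{W_c}}\,\tau\Big)\ge\sqrt{\tfrac2{W_c}}\,\ln(1+\tau).
\end{equation}
Thus $\rho\ge\sqrt{2/W_c}\,\rho_0$, and \eqref{s2} with $\beta=1/\sqrt2$ implies \eqref{fmt}. Similarly \eqref{m2}, with $Q'$ bounded by the Schur test, implies \cite[Theorem 2.7]{FMT}, whose parameter is $\alpha=\beta\sqrt{2/W_c}$. The ratio of the two ends of \eqref{compare} exceeds $1$ for all $\tau>0$. It tends to $1$ for low barriers ($\tau\to0$) and to $\sqrt{2W_c}$ for high ones ($\tau\to\infty$). Moreover \eqref{s1} holds at the full rate, with no factor $\beta<1$ in the exponent. This rate is the correct one.

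\begin{theorem}[Sharpness]\label{tsharp}
Let $W_c\ge2$ be even and let $E,t>0$. There are a constant $c_0>0$ and a sequence of symmetric non-singular $M$-matrices of connectivity $W_c$, with uniformly bounded entries and $a_{ij}=-1$ on edges, such that the following holds with $\oV=1/u$, $\oE=E$ and rule {\rm(a)}. We have $v_k=t$ for all $k\notin K$, the distances $\rho(k,K)$ are finite with $\max_k\rho(k,K)\to\infty$, and there is a unit eigenvector with eigenvalue $E$ satisfying
\[
\vp_k\ge c_0\,e^{-\rho(k,K)}\qquad\text{for all }k.
\]
\end{theorem}

Consequently, if the function $\arccosh(1+\tau^2/W_c)$ is increased at even one value $\tau>0$, then \eqref{s1} fails, whatever constant is placed on its right-hand side. Since $\sigma=W_c$ is admissible in these examples, the number $5$ in rule (b) cannot be replaced by a number below $1$. We do not know its best value.

A decay estimate is useful only if the well set is not too large. The next result says that $1/u$ can be low only near places where $A$ has a low local eigenvalue. Let $d(i,k)$ denote the graph distance.

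\begin{theorem}[Wells and local eigenvalues]\label{twells}
Let $A$ be positive definite, with least eigenvalue $\lambda_1$ and $p$-landscape $u$. Let $k\in[N]$, let $r\ge0$ be an integer, and suppose that $A|_B\ge\lambda>0$ on the ball $B=\{i:d(i,k)\le r\}$. Let $0<\eps<1$ and $\gamma=\arccosh(1+\eps\lambda/\sigma)$, and assume that
\begin{equation}\label{rlarge}
e^{2\gamma r}\ge(p+1)N\frac{\sigma}{2\lambda_1}\Big(\frac\lambda{\lambda_1}\Big)^p .
\end{equation}
Then
\[
\frac1{u_k}\ge(1-\eps)\lambda\,\Big(1+\sum_{i\in B}e^{-2\gamma d(i,k)}\Big)^{-1/(p+1)} .
\]
\end{theorem}

In the other direction, $A|_B\ge\min_{i\in B}1/u_i$ by definition. If $p=1$ and $\eps,\lambda,\lambda_1,\sigma$ are fixed, then \eqref{rlarge} asks only for $r$ of order $\ln N$, and on graphs of uniformly polynomial growth the conclusion is $1/u_k\ge c\lambda$ with $c$ independent of $N$. If $p\ge\eps^{-1}\ln(N+1)$, the conclusion is $1/u_k\ge(1-\eps)^2\lambda$ on any graph. This is our reason for allowing $p>1$.

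We now discuss some particular cases.

{\bf Schr\"odinger operators on graphs.} Let $A$ be a combinatorial Laplacian plus a potential. For bounded degree, the estimate in \cite[Theorem 2]{KP} corresponds to an edge length of at most $0.71\min(1,v_i/W_c,v_j/W_c)^{1/2}$. Rule (a) gives at least $1.3$ times this square root, and it keeps growing for high barriers. Steinerberger's bound \cite{St} charges $s_i=\ln(1+v_i/\deg i)$ for each vertex of a path. Rule (c) with $h=1$ and $\theta_{ij}=1/\deg i$ reads $\cosh\ell_{ij}=e^{(s_i+s_j)/2}$. So $\ell_{ij}\ge(s_i+s_j)/2$ always, and for low barriers $\ell_{ij}$ has the much larger size $\sqrt{s_i+s_j}$. These are comparisons of rates only: \cite{KP} also treats infinite graphs, and the bound in \cite{St} is normalized in $\ell^\infty$.

{\bf Magnetic Hamiltonians.} Consider the magnetic Laplacian on $(\ZZ/L\ZZ)^2$, $L\geq3$, with flux $2\pi m/L$ through every plaquette, where $0<m<L$ is an integer. It is translation invariant up to gauge, so by Theorem \ref{tland}(iii) its potential $1/u$ is exactly the magnetic ground state energy. Its comparison matrix is the free Laplacian, which does not see the field.

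{\bf Interior energies and non-Hermitian matrices.} Let $X$ be any complex square matrix, let $z$ lie outside its spectrum, and let $u$ be the landscape function of $(X-z)^*(X-z)$. Suppose that $X\vp=\lambda\vp$. Since $\|(X-z)x\|^2\le2\|(X-\lambda)x\|^2+2|\lambda-z|^2\|x\|^2$, the vector $1/(2u)-|\lambda-z|^2$ is an effective potential for $A=(X-\lambda)^*(X-\lambda)$. Theorem \ref{tmain} with $E=\oE=0$ then gives decay of $\vp$ away from $\{1/u\le2|\lambda-z|^2\}$. Passing to such products is the idea of \cite{HB,GI}; they are usually not $Z$-matrices.

Several of our tools have a history. Deriving decay from a lower bound $A\ge\oV$ is Agmon's method, and it appears for graphs in \cite{KP} in the language of Hardy weights. Exponential conjugation is due to Combes and Thomas \cite{CT}, and the resulting $\cosh$ weights were used for difference operators by Klein and Rosenberger \cite{KR}. For a constant barrier, an $\arccosh$ rate depending only on the spectral interval is the theorem of Demko, Moss and Smith \cite{DMS}; rule (b) is a version for variable barriers. For $p=1$, the problem in Definition \ref{land} has the form of the semidefinite bound for maximum cut \cite{DP}, applied to $A^{-1}$. Its Euler--Lagrange equation \eqref{EL} is, for $p>1$, a vector-valued sublinear Lane--Emden equation, and scalar solutions of that equation were used to prove Hardy inequalities in \cite{BFR}.

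\section{Examples}\label{sex}

\begin{proof}[Proof of Theorem \ref{tsharp}]
Write $W_c=2m$ and let $L\ge2$. Take layers numbered $0,\dots,L$, each containing $m$ indices. For $i\ne j$ put $a_{ij}=-1$ if $i$ and $j$ lie in consecutive layers, and $a_{ij}=0$ otherwise. Set
\[
\gamma=\arccosh\Big(1+\frac t{2m}\Big),\qquad c=\frac1{E+t},\qquad g_n=\cosh\big(\gamma(L+\tfrac12-n)\big),
\]
and $b=c(g_0-g_1)>0$. Then $g_{L+1}=g_L$ and
\begin{equation}\label{rec}
m(2g_n-g_{n-1}-g_{n+1})+tg_n=0 .
\end{equation}
By the intermediate value theorem there is $U$ with $1/E<U<(1+mc)/E$ and
\begin{equation}\label{U}
(EU-1)(Ug_1+b)=mcb .
\end{equation}
Let $u$ equal $U$ on layer $0$ and $c$ elsewhere, and define $a_{ii}=(1+\sum_{j\sim i}u_j)/u_i$. These entries are bounded uniformly in $L$, and $Au=1$. By \eqref{gs}, $A$ is positive definite, so it is an $M$-matrix with landscape function $u$. The set $K$ is layer $0$, and $v=t$ elsewhere. On layer $n\ge1$ we therefore have $\rho(k,K)=(n-1)\gamma$.

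Let $\psi$ equal $g_1+b/U$ on layer $0$ and $g_n$ on layer $n\ge1$. Then
\[
\big((A-E)(u\psi)\big)_i=\sum_{j\sim i}u_j(\psi_i-\psi_j)+(1-Eu_i)\psi_i .
\]
This vanishes on layer $0$ by \eqref{U}. It vanishes on the other layers by \eqref{rec} and $1-Ec=tc$; on layer $1$, note that each neighbor in layer $0$ contributes $-b=c(g_1-g_0)$. So $u\psi$ is an eigenvector with eigenvalue $E$. On layer $n$ it is comparable to $e^{\gamma(L-n)}$, with constants independent of $L$. After normalization it is comparable to $e^{-\gamma n}$, as required.
\end{proof}

In this example every layer $n\geq1$ contributes a fixed positive amount to the sum in \eqref{s2} with $\beta=1$. Hence no uniform bound for that sum is possible, although \eqref{s1} holds.

\begin{example}[Gaussian band matrices]
Let $X$ be real symmetric, with independent centered Gaussian entries of variance $1/(2W+1)$ for $0\le j-i\le W$ and zero entries for $|i-j|>W$. Let
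\[
A=X+\operatorname{diag}\big(V(i/N)\big),
\]
where $V$ is continuous on $[0,1]$ and $\min V>2$. Let $N\to\infty$ with $\ln N\ll W\ll N/\ln N$, where $\ll$ means that the ratio tends to zero. Because of the random signs, \cite{FMT} does not apply. The comparison matrix does not help either, as its average row sum is negative, of order $\sqrt W$.

By \cite[Theorem 1.1]{BvH}, for $0<\eps\le1/2$,
\[
\mathbb E\|X\|\le(1+\eps)\Big(2+6\sqrt{\frac{\ln N}{(2W+1)\ln(1+\eps)}}\Big).
\]
Gaussian concentration then gives $\|X\|\le2+o(1)$ with probability tending to one, and on this event we may take $\sigma=3$. Choose $\ln N\ll p\ll r\ll N/W$. The ball of radius $r$ about $k$ is an interval of length $o(N)$, so $A\ge V(k/N)-2-o(1)$ on it. Also $\lambda_1$ is bounded away from zero, so \eqref{rlarge} holds for each fixed $\eps$ once $N$ is large. Theorem \ref{twells} shows that the $p$-landscape satisfies
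\[
1/u_k\ge V(k/N)-2-o(1)\qquad\text{uniformly in }k.
\]
Thus the effective potential reaches the local edge of the semicircle law.

Now suppose that $V-2\ge E+\delta$ within distance $\eta$ of $k/N$, for fixed $\delta,\eta>0$. For large $N$, rule (b) gives every edge in that region a length at least $\arccosh(1+\delta/16)$. So \eqref{s1} yields $|\vp_k|\le Ce^{-cN/W}$ for a unit eigenvector with eigenvalue $E$, where $C,c>0$ depend only on $\delta$ and $\eta$. Under rule (a) a typical edge has length $O(W^{-1/4})$, so avoiding the Schur test gains a power of $W$. The decay here is caused by $V$; we make no claim about Anderson localization when $V$ is constant.
\end{example}

\section{The proof of the main results}

We first construct the landscape and find the equation that replaces $Au=1$.

\begin{lemma}[Landscape equation]\label{lEL}
A positive definite matrix $A$ has a unique $p$-landscape $u$. Moreover, there are finitely many vectors $y^1,\dots,y^n\in\CC^N$ such that
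\begin{equation}\label{EL}
Ay^m=y^m/u\quad\text{for all }m,\qquad\sum_m|y_i^m|^2=u_i^{p+1}\quad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $w=1/u$ we are minimizing $\Phi(w)=\sum_iw_i^{-p}$ over the convex set of positive vectors with $A\ge w$. This set contains the constant vector $\lambda_1$, and $w_i\le a_{ii}$ on it. Hence the sublevel sets of $\Phi$ are compact. As $\Phi$ is strictly convex, it has exactly one minimizer $w$.

Let $\mathcal N=\ker(A-w)$, and let $\Gamma\subset\RR^N$ be the set of finite sums of vectors $(|y_i|^2)_{i\in[N]}$ with $y\in\mathcal N$. It is either $\{0\}$ or the cone over a compact convex subset of the standard simplex, so it is a closed convex cone. We must show that $u^{p+1}\in\Gamma$. If not, separation gives $\zeta\in\RR^N$ with $\sum_i\zeta_iu_i^{p+1}>0$ and $\langle\zeta y,y\rangle\le0$ on $\mathcal N$. Subtracting a small constant $\kappa>0$ from $\zeta$, we keep the first inequality and obtain $\langle\zeta y,y\rangle\le-\kappa\|y\|^2$ on $\mathcal N$.

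Choose $c>0$ with $A-w\ge c$ on $\mathcal N^\perp$. For $y\in\mathcal N$, $z\in\mathcal N^\perp$ and $s>0$, the quadratic form of $A-w-s\zeta$ at $y+z$ is at least
\[
s\kappa\|y\|^2-2s\|\zeta\|_\infty\|y\|\|z\|+(c-s\|\zeta\|_\infty)\|z\|^2 .
\]
For small $s$ this is non-negative for all $y,z$, so $w+s\zeta$ is admissible. But the derivative of $\Phi(w+s\zeta)$ at $s=0$ is $-p\sum_i\zeta_iu_i^{p+1}<0$, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tland}]
Existence and uniqueness have just been proved. Let $p=1$. The lower bound in (i) is the diagonal of the matrix inequality $u\ge A^{-1}$. For the upper bound, put $\mathbf y_i=(y_i^1,\dots,y_i^n)\in\CC^n$. Then \eqref{EL} reads
\[
\sum_ja_{ij}\mathbf y_j=\frac{\mathbf y_i}{|\mathbf y_i|},\qquad u_i=|\mathbf y_i| .
\]
Hence $\mathbf y_i=\sum_j(A^{-1})_{ij}\mathbf y_j/|\mathbf y_j|$, and the triangle inequality gives (i).

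In the case (ii), part (i) says that $u_i\le(A^{-1}1)_i$ for each $i$. Testing $u\ge A^{-1}$ on the vector $1$ gives $\sum_iu_i\ge\sum_i(A^{-1}1)_i$, so equality holds for each $i$. (It is classical that the inverse of a non-singular $M$-matrix has non-negative entries.)

For (iii), conjugation by a diagonal unitary matrix does not change the set of effective potentials, and a permutation of the indices permutes them. Under the transitivity assumption, uniqueness forces $u$ to be constant, and the largest constant effective potential is $\lambda_1$.
\end{proof}

We turn to the decay estimates. For a matrix $T$ and a real vector $f$, define
\[
T^f=\tfrac12\big(e^fTe^{-f}+e^{-f}Te^f\big)=\big(T_{ij}\cosh(f_i-f_j)\big)_{i,j}.
\]
This operation is linear, fixes diagonal matrices, and commutes with taking principal submatrices. If $H$ is Hermitian, then
\begin{equation}\label{form}
\langle H^fe^fx,e^fy\rangle=\tfrac12\big(\langle e^{2f}Hx,y\rangle+\langle x,e^{2f}Hy\rangle\big).
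\end{equation}

\begin{lemma}\label{lbern}
Let $T$ be any matrix and $r\ge0$. If $|f_i-f_j|\le r$ whenever $T_{ij}\ne0$, then $\|T^f-T\|\le(\cosh r-1)\|T\|$.
\end{lemma}

\begin{proof}
We use Bernstein's inequality \cite[Chapter 11]{Bo}: if $g$ is entire of exponential type at most $r$ and bounded on $\RR$, then $\sup_\RR|g'|\le r\sup_\RR|g|$. For unit vectors $x,y$, let $g(s)=\langle e^{\mathrm isf}Te^{-\mathrm isf}x,y\rangle$. This is an exponential sum with frequencies in $[-r,r]$, bounded by $\|T\|$ on $\RR$. Hence $|g^{(n)}(0)|\le r^n\|T\|$ for all $n$, and
\[
|\langle(T^f-T)x,y\rangle|=\Big|\frac{g(\mathrm i)+g(-\mathrm i)}2-g(0)\Big|\le\sum_{n\ge1}\frac{r^{2n}}{(2n)!}\|T\|.\qedhere
\]
\end{proof}

\begin{lemma}[Admissible weights]\label{ladm}
In the setting of Definition \ref{dist}, let $0<\beta\le1$ and suppose that $|f_i-f_j|\le\beta\ell_{ij}$ whenever $i\sim j$. Then
\[
A^f\ge\oV-\beta^2v .
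\]
\end{lemma}

\begin{proof}
Put $\Delta=A^f-A$. For rules (a) and (b) it is enough to prove that
\begin{equation}\label{Dbound}
|\langle\Delta x,x\rangle|\le\beta^2\sum_iv_i|x_i|^2,
\end{equation}
because $A\ge\oV$. We use the inequality $\cosh\beta\ell-1\le\beta^2(\cosh\ell-1)$, which is clear from the power series.

\emph{Rule (a).} Summing over ordered pairs, we have
\[
|\langle\Delta x,x\rangle|\le\beta^2\sum_{i\sim j}\sqrt{\theta_{ij}v_i}\,|x_i|\sqrt{\theta_{ji}v_j}\,|x_j|\le\beta^2\sum_{i\sim j}\theta_{ij}v_i|x_i|^2,
\]
and \eqref{Dbound} follows.

\emph{Rule (b).} Let $T=A-\Lambda$ be as in \eqref{sigma}, so that $\Delta=T^f-T$. With $t_i=\beta^2v_i/(5\sigma)$ we have
\[
\cosh(f_i-f_j)-1\le\min(t_i,t_j)\qquad(i\sim j).
\]
In particular, the rows and columns of $\Delta$ with $t_i=0$ vanish. For $m\in\ZZ$ let $M_m=\{i:2^{m-1}<t_i\le2^m\}$ and $x^m=x|_{M_m}$. Lemma \ref{lbern}, applied to $TI_{M_m}$ with $\cosh r-1=2^m$, gives $\|\Delta x^m\|\le2^m\sigma\|x^m\|$. Since $\Delta$ is Hermitian,
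\[
\langle\Delta x,x\rangle=\operatorname{Re}\sum_m\langle\Delta x^m,z^m\rangle,\qquad z^m=x^m+2\sum_{n>m}x^n .
\]
The vectors $x^n$ have disjoint supports, so
\[
\sum_m2^m\|z^m\|^2=\sum_n\Big(2^n+4\sum_{m<n}2^m\Big)\|x^n\|^2=5\sum_n2^n\|x^n\|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
|\langle\Delta x,x\rangle|\le\sigma\sum_m2^m\|x^m\|\|z^m\|\le\sqrt5\,\sigma\sum_m2^m\|x^m\|^2\le2\sqrt5\,\sigma\sum_it_i|x_i|^2 .
\]
As $2\sqrt5<5$, this proves \eqref{Dbound}.

\emph{Rule (c).} Here $a_{ii}-\ov_i=\sum_{j\sim i}|a_{ij}|h_j/h_i$. So the quadratic form of $A^f-\oV+\beta^2v$ at $x$ is at least the sum, over all edges $\{i,j\}$, of $|a_{ij}|$ times
\[
\frac{h_j}{h_i}(1+\beta^2\xi_{ij})|x_i|^2+\frac{h_i}{h_j}(1+\beta^2\xi_{ji})|x_j|^2-2\cosh(\beta\ell_{ij})|x_i||x_j| .
\]
Write $\ell,\xi,\xi'$ for $\ell_{ij},\xi_{ij},\xi_{ji}$. The last expression is non-negative provided that
\begin{equation}\label{cineq}
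\cosh^2\beta\ell\le(1+\beta^2\xi)(1+\beta^2\xi').
\end{equation}
The function $F(s)=\sinh^2(\ell\sqrt s)/s$ is a power series with non-negative coefficients, so it is convex on $[0,1]$. We have $F(1)=\xi+\xi'+\xi\xi'$, and $F(0)=\ell^2\le2(\cosh\ell-1)\le\xi+\xi'$ by the arithmetic--geometric mean inequality. Therefore $F(\beta^2)\le\xi+\xi'+\beta^2\xi\xi'$, which is \eqref{cineq}.
\end{proof}

Agmon's argument evaluates \eqref{form} at $x=y$, and it needs some positivity to spare. The next lemma evaluates it at two different vectors and needs none. This is how we reach the full rate.

\begin{lemma}[Angle estimate]\label{langle}
Let $H$ be Hermitian with $H^f\ge0$. If $f=0$ on the support of $Hx$ and $f=R$ on the support of $Hy$, then
\[
|\langle Hx,y\rangle|^2\cosh^2R\le\langle Hx,x\rangle\langle Hy,y\rangle .
\]
\end{lemma}

\begin{proof}
The sesquilinear form \eqref{form} is positive semi-definite. Its values at the pairs $(x,x)$, $(y,y)$ and $(x,y)$ are $\langle Hx,x\rangle$, $e^{2R}\langle Hy,y\rangle$ and $\frac12(1+e^{2R})\langle Hx,y\rangle$. Apply the Cauchy--Schwarz inequality and divide by $e^{2R}$.
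\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $q=(\oV-E)_+$. Then $q\ge v$, and $q_k=v_k+\oE-E$ for $k\notin K$. For a set $M$ to be chosen, put
\[
H=(A-\oV+q)|_M=\big(A-E+(E-\oV)_+\big)|_M,\qquad x=\vp|_M .
\]
To obtain the bounds with $Q$, take $M=D^c$. Then $Hx=(E-\oV)_+\vp$ is supported in $K\setminus D$, and $\langle Hx,x\rangle=Q$.

To obtain the bounds with $Q'$, take $M=D^c\setminus K$. Then $Hx=-I_MAI_{K\setminus D}\vp$, so
\[
\langle Hx,x\rangle\le\|I_{K^c}AI_{K\setminus D}\|\,\|\vp|_K\|\,\|\vp|_{K^c}\|\le Q' .
\]
Here $Hx$ is supported on neighbors of $K\setminus D$, and under rules (a) and (b) every edge that meets $K$ has length zero.

In both cases $\rho_k=0$ on the support of $Hx$, and $x=\vp$ outside $K$. It remains to prove \eqref{m1} and \eqref{m2} with $\langle Hx,x\rangle$ in place of $Q$. Put $f_k=\beta\min(\rho_k,R)$. By the triangle inequality Lemma \ref{ladm} applies, so on $\ell^2(M)$ we have
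\[
H\ge q,\qquad H^f\ge q-\beta^2v\ge0 .
\]
Since $f=0$ on the support of $Hx$, identity \eqref{form} gives
\[
\sum_{k\in M}(q_k-\beta^2v_k)e^{2f_k}|x_k|^2\le\langle H^fe^fx,e^fx\rangle=\langle Hx,x\rangle .
\]
Dropping the terms with $k\in K$ and letting $R\to\infty$ proves \eqref{m2}.

For \eqref{m1}, take $\beta=1$ and let
\[
F=\{k\in M\setminus K:\rho_k\ge R\},\qquad \mathcal E=\sum_{k\in F}q_k|x_k|^2 .
\]
Thus $\mathcal E$ is the left-hand side of \eqref{m1}. Since $H\ge q\ge0$, the kernel of $H$ is contained in that of $q$. The vector $qI_Fx$ is therefore orthogonal to $\ker H$, and there is $y\in\ell^2(M)$ with $Hy=qI_Fx$. Then $\langle Hx,y\rangle=\langle x,Hy\rangle=\mathcal E$, and
\[
\langle Hy,y\rangle=\langle qI_Fx,y\rangle\le\mathcal E^{1/2}\langle qy,y\rangle^{1/2}\le\mathcal E^{1/2}\langle Hy,y\rangle^{1/2},
\]
so $\langle Hy,y\rangle\le\mathcal E$. As $f=R$ on $F$, Lemma \ref{langle} gives $\mathcal E^2\cosh^2R\le\langle Hx,x\rangle\,\mathcal E$. This is \eqref{m1}.
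\end{proof}

Finally, we apply exponential weights to the landscape equation itself.

\begin{proof}[Proof of Theorem \ref{twells}]
Let $y^m$ be as in \eqref{EL}. Comparing $u$ with the admissible constant vector $1/\lambda_1$, we find
\begin{equation}\label{global}
\lambda_1\sum_m\|y^m\|^2\le\sum_m\langle Ay^m,y^m\rangle=\sum_iu_i^p\le N\lambda_1^{-p}.
\end{equation}
Put $f_i=-\gamma d(i,k)$ on $B$, and $\lambda'=(1-\eps)\lambda$. Lemma \ref{lbern}, applied to $(A-\Lambda)|_B$, gives $(A|_B)^f\ge\lambda-\sigma(\cosh\gamma-1)=\lambda'$. For $y=y^m$ we have
\[
(A|_B)(y|_B)=(y/u)|_B-I_BAI_{B^c}y .
\]
The last vector is supported where $d(i,k)=r$, and its norm is at most $\sigma\|y|_{B^c}\|$. So \eqref{form} yields
\[
\lambda'\sum_{i\in B}e^{2f_i}|y_i|^2\le\sum_{i\in B}e^{2f_i}\frac{|y_i|^2}{u_i}+\frac\sigma2e^{-2\gamma r}\|y\|^2 .
\]
Sum over $m$, multiply by $(\lambda')^p$, and write $s_i=\lambda'u_i$. By \eqref{EL}, \eqref{global} and \eqref{rlarge},
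\[
\sum_{i\in B}e^{2f_i}(s_i^{p+1}-s_i^p)\le e^{-2\gamma r}N\frac{\sigma}{2\lambda_1}\Big(\frac{\lambda}{\lambda_1}\Big)^p\le\frac1{p+1}.
\]
Young's inequality gives $(p+1)(s^{p+1}-s^p)\ge s^{p+1}-1$ for $s\ge0$. Hence
\[
s_k^{p+1}\le\sum_{i\in B}e^{2f_i}s_i^{p+1}\le1+\sum_{i\in B}e^{2f_i},
\]
which is the assertion.
\end{proof}

\section{Diagonalization}

We keep the setting of Definition \ref{dist}, with any of the three rules. We assume that $K$ is non-empty and write $v_*=\min_i\ov_i$. Following \cite{ADFJM,FMT}, we compare $A$ with the matrix obtained by cutting the couplings between regions that surround different wells.

\begin{hypothesis}[Separation]\label{sep}
There are $S>0$ and a partition of $[N]$ into sets $\Omega_m$ such that every index $k$ with $\rho(k,K)<S$ lies in the same $\Omega_m$ as all of its neighbors.
\end{hypothesis}

By \eqref{compare}, Hypothesis 5.1 of \cite{FMT} with parameter $S_0$ implies ours, for rule (a), with $S=\sqrt{2/W_c}\,S_0$. One only has to add the indices not covered there as one more block, whose spectrum lies above $\oE$.

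Let $A'=\bigoplus_mA|_{\Omega_m}$. Let $\lambda_1\le\dots\le\lambda_N$ and $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $A$ and of $A'$.

\begin{theorem}[Decoupling]\label{tdiag}
Assume Hypothesis \ref{sep}.
\begin{itemize}
\item[(i)] If $E=\min(\lambda_j,\mu_j)\le\oE$, then
\[
|\lambda_j-\mu_j|\le\frac{E-v_*}{\sinh^2S}.
\]
In particular, if $\oV=1/u$ for a landscape $u$, then $\tanh^2S\le\lambda_j/\mu_j\le\coth^2S$ for all such $j$.
\item[(ii)] Let $\delta>0$, and let $\vp$ be an eigenvector of $A$, or a local eigenvector on some $\Omega_m$, with eigenvalue $E\le\oE-\delta$. Let $\Pi$ be the spectral projection onto $(E-\delta,E+\delta)$ of $A'$ in the first case, and of $A$ in the second. Then
\[
\|\vp-\Pi\vp\|^2\le\frac{4\sigma^2(E-v_*)}{\delta^3\cosh^2S}\|\vp\|^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $P=\{k:\rho(k,K)<S\}$. Then $K\subset P$, and $(A-A')I_P=0$ by hypothesis.

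(i) Let $Y$ be a matrix among $A,A'$ whose $j$th eigenvalue is $E$, and let $f_k=\min(\rho(k,K),S)$. We have $A\ge\oV$, and $A^f\ge\oV-v$ by Lemma \ref{ladm}. Both inequalities pass to diagonal blocks, so they hold for $Y$. In particular $E\ge v_*$. For $\eta>0$ put
\[
w=(E-\oV)_++\eta I_K,\qquad H=Y-E+w .
\]
Then $w$ is supported in $K$, $H^f\ge0$, and $H\ge(\oV-E)_++\eta I_K$ is positive definite.

Let $b$ be supported in $K$ and let $x=H^{-1}b$. Write $x=x'+y$, where $x'$ is the projection of $x$ onto $\ell^2(P)$ in the inner product $\langle H\cdot,\cdot\rangle$. Then $Hy$ vanishes on $P$, so $x'=(H|_P)^{-1}b$. Since $\langle Hx,y\rangle=\langle Hy,y\rangle$, Lemma \ref{langle} gives $\langle Hy,y\rangle\le\langle Hx,x\rangle/\cosh^2S$. Therefore
\[
\langle(H|_P)^{-1}b,b\rangle=\langle Hx,x\rangle-\langle Hy,y\rangle\ge\tanh^2S\,\langle H^{-1}b,b\rangle .
\]
It follows that, as matrices on $\ell^2(K)$,
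\begin{equation}\label{bs}
\coth^2S\;w^{1/2}(H|_P)^{-1}w^{1/2}\ge w^{1/2}H^{-1}w^{1/2}.
\end{equation}

We now use the Birman--Schwinger principle: the number of non-positive eigenvalues of $H-w$ equals the number of eigenvalues of $w^{1/2}H^{-1}w^{1/2}$ that are at least $1$. (Indeed, with $C=H^{-1/2}w^{1/2}$, the matrix $H-w$ is congruent to $I-CC^*$, and $CC^*$ has the same non-zero eigenvalues as $C^*C$.) As $H-w=Y-E$ has at least $j$ non-positive eigenvalues, \eqref{bs} and the same principle on $\ell^2(P)$ show that
\[
(H-w\coth^2S)|_P=\Big(A-E-\frac w{\sinh^2S}\Big)\Big|_P
\]
also has at least $j$ non-positive eigenvalues. Hence the $j$th eigenvalue $\nu_j$ of $A|_P$ exists and is at most $E+(E-v_*+\eta)/\sinh^2S$. Since $A|_P=A'|_P$, interlacing places both $\lambda_j$ and $\mu_j$ in $[E,\nu_j]$. Letting $\eta\to0$ proves the first claim. For a landscape we have $v_*>0$, so $\nu_j\le E\coth^2S$, which gives the second.

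(ii) This is the residual argument of \cite{ADFJM,FMT}. The matrix $A'-\Lambda$ is the block diagonal part of $A-\Lambda$, so $\|A-A'\|\le2\sigma$. The spectral theorem gives
\[
\delta\|\vp-\Pi\vp\|\le\|(A-A')\vp\|\le2\sigma\|\vp|_{P^c}\| .
\]
By \eqref{m1}, with $D=\emptyset$ or $D=\Omega_m^c$, we have $\delta\|\vp|_{P^c}\|^2\le(E-v_*)\|\vp\|^2/\cosh^2S$. Combining the two estimates finishes the proof.
\end{proof}

Let $n(\lambda)$ and $n'(\lambda)$ count the eigenvalues of $A$ and of $A'$ that are at most $\lambda$. With $\delta=(\oE-v_*)/\sinh^2S$, part (i) gives
\[
n'(\lambda-\delta)\le n(\lambda)\quad\text{and}\quad n(\lambda-\delta)\le n'(\lambda)\qquad\text{for all }\lambda\le\oE .
\]
The corresponding inequalities in \cite[Corollary 5.5]{FMT} cover only the first $\bar N$ eigenvalues, under the condition $\delta^3>\bar NW_c^2\max|a_{ij}|^3e^{-2S_0/\sqrt{W_c}}$. Here the number of eigenvalues is unrestricted, and no cube root is lost.

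\end{document}
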